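\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restateA}{Theorem~\ref{thm:sharp}}
\newtheorem*{restateB}{Theorem~\ref{thm:churn}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hit}{\mathit{Hit}}
\newcommand{\Cov}{\mathit{Cov}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds for Random Walks in Smoothed Dynamic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how long a simple random walk takes to find a given vertex in a network that changes over time. An adversary fixes a sequence of connected graphs on $n$ vertices, and in each round up to $k$ random edges are added or deleted, where $1\le k\le n/16$. Dinitz, Fineman, Gilbert, and Newport introduced this model in 2015. They showed that the worst-case hitting time lies between $\Omega(n^{5/2}/(\sqrt k\log n))$ and $O(n^3/k)$.

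We close this gap, including the leading constant: the worst-case hitting time is $(1+o(1))\,n^3/(2k)$, and the worst-case cover time is $(1+o(1))\,n^3\ln n/(2k)$. We also determine when the walk is faster. If the vertex degrees change by a total of at most $r$ per round on average, then the worst-case hitting time is $\Theta\big(\frac{n^3}{k}\min\{1,\,r+\sqrt{k/n}\}\big)$. In particular, it is $\Theta(n^{5/2}/\sqrt k)$ on static graphs, and arbitrary rewiring does not increase this order as long as the degrees stay fixed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Random walks are a basic tool for searching a network. A walk needs no routing tables and no memory of where it has been, so it is particularly attractive when links come and go. Its usual performance measures are the \emph{hitting time}, the expected number of steps until a given vertex is reached, and the \emph{cover time}, the expected number of steps until all vertices have been reached.

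On a static connected graph with $n$ vertices, every hitting time is $O(n^3)$~\cite{BW90}. This guarantee fails once the graph can change. Avin, Kouck\'y, and Lotker~\cite{AKL08} constructed a sequence of connected graphs, fixed before the walk starts, on which the hitting time is exponential.

Such constructions require exact control over every edge in every round. To test whether they matter, Dinitz, Fineman, Gilbert, and Newport~\cite{DFGN15} brought smoothed analysis~\cite{ST04} to dynamic networks. In their model of \emph{$k$-smoothing}, each graph of the sequence is replaced by a uniformly random connected graph that differs from it in at most $k$ edges. They proved that the hitting time then drops to $O(n^3/k)$, and that it can still be $\Omega(n^{5/2}/(\sqrt k\log n))$. Of the three problems that they analyzed, this is the only one whose bounds are a polynomial factor apart. To our knowledge, neither bound has been improved since.

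Their upper bound just waits until a random edge carries the walk directly to the target. It gives no credit for a jump that lands close to the target, so one might expect it to be loose. We show that it is tight, even in its leading constant. We then show that the adversary can make near misses useless only by changing vertex degrees often enough, and we determine the hitting time for every rate of such changes.

\subsection{Our Techniques and Results}
\label{sec:techniques}

Think of a random edge at the current vertex as an opportunity to jump to a random place. Jumps are rarest when the walk is in a large clique, where it jumps to any given outside vertex with probability about $2k/n^3$ per round. Suppose that there are effectively $s$ landing places from which the walk goes on to find the target. Then the hitting time should be about $n^3/(2ks)$, and the problem is to determine how small the adversary can make $s$.

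On a static graph, the best way to hide the target is to put it at the end of a path. A walk on the path makes about $n/k$ steps before its next jump and travels a distance of about $\sqrt{n/k}$ in this time, which gives $s\approx\sqrt{n/k}$. On a dynamic graph, a gadget with $O(\log n)$ vertices achieves $s=1+o(1)$. Between these extremes, we use a conveyor belt that carries the walk away from the target at a speed proportional to the rate of degree change.

Three difficulties arise in turning this picture into proofs.
\begin{description}
\item[The walk is not reversible.] Stationary distributions and electrical networks are not available. Our lower bounds instead use explicit supermartingales.
\item[Jumps are frequent at low degrees.] Inside a gadget, the walk can jump about $n$ times as often as in the clique. A lower bound must therefore also control the time spent in the gadget.
\item[Good landing places move.] For the upper bound, we must show that $s$ is large although the graph may be rewired completely in every round. We compute the value of each landing place backwards in time, and we use a quadratic potential to bound how much of this value the adversary can destroy.
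\end{description}

Write $\Hit(n,k)$ and $\Cov(n,k)$ for the worst-case hitting and cover times under $k$-smoothing. Our first result determines both asymptotically.

\begin{restateA}
For $1\le k\le n/16$,
\[
\Hit(n,k)=(1+o(1))\,\frac{n^3}{2k}
\qquad\text{and}\qquad
\Cov(n,k)=(1+o(1))\,\frac{n^3\ln n}{2k}.
\]
\end{restateA}

The \emph{churn} of a round is the sum, over all vertices, of the absolute change in degree that the adversary makes. A subscript $r$ restricts the worst case to sequences with average churn at most $r$ (see Section~\ref{sec:model}). Our second result gives the whole trade-off.

\begin{restateB}
For $1\le k\le n/16$ and $r\ge0$,
\[
\Hit_r(n,k)=\Theta\Big(\frac{n^3}{k}\,\min\big\{1,\ r+\sqrt{k/n}\big\}\Big).
\]
Moreover, $\Cov_0(n,k)=\Theta(n^{5/2}\log n/\sqrt k)$. For $r=0$, both lower bounds hold on static graphs.
\end{restateB}

Section~\ref{sec:model} defines the model, and Section~\ref{sec:lower} proves all lower bounds. Section~\ref{sec:simple} gives the short upper bound that completes Theorem~\ref{thm:sharp}, and Section~\ref{sec:main} refines it to obtain Theorem~\ref{thm:churn}. We treat lazy walks and adaptive adversaries in Section~\ref{sec:alt} and list the remaining questions in Section~\ref{sec:discussion}.

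\subsection{Related Work}
\label{sec:related}

The closest work is that of Dinitz et al.~\cite{DFGN15}, whose model we use unchanged. Section~\ref{sec:simple} is their upper-bound argument with a sharper estimate for the probability of a random edge, and Lemma~\ref{lem:toggle} refines their Lemmas~4.1--4.3. For flooding, they build a ``support sequence'' backwards in time, which gives the random edges a large set to aim for. Our weighted landing places play the same role for a single walk. Later papers consider other kinds of noise~\cite{MPS20}, the dissemination of many tokens~\cite{DFGN22}, and dynamic graph algorithms~\cite{MP26}.

Without noise, it is known that changing degrees are the cause of slow walks. The exponential example of Avin et al.~\cite{AKL08} is a star whose center rotates, and our first gadget is a small variant of it without self-loops. Olshevsky and Tsitsiklis~\cite{OT13} showed that averaging dynamics converge in polynomial time when degrees are fixed, but can be exponentially slow when degrees fluctuate. Sauerwald and Zanetti~\cite{SZ19} and Shimizu and Shiraga~\cite{SS21} proved polynomial hitting-time bounds for lazy walks on graphs that share a stationary distribution. Like these works, Section~\ref{sec:main} uses a degree-weighted quadratic form, and our estimate of its energy along a path is standard. What we add is a lower bound on the total value of a random jump, together with its dependence on churn.

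A separate line of work studies graphs that evolve entirely at random, such as dynamical percolation~\cite{HS19} and edge-Markovian graphs~\cite{CSZ20}. These models have no adversary who changes the graph over time. Finally, our step from hitting times to cover times follows the idea of Matthews~\cite{Matthews88}.

\section{Model}
\label{sec:model}

A \emph{dynamic graph} is a sequence $G_0,G_1,\dots$ of connected simple graphs on a common set of $n$ vertices. The sequence is fixed before any random choice is made. It is \emph{static} if all $G_t$ are equal.

Let $k$ be an integer with $1\le k\le n/16$. To \emph{$k$-smooth} a connected graph $G$, choose a set $F$ of vertex pairs uniformly among all sets with $|F|\le k$ for which the symmetric difference $G\triangle F$ is connected, and return $G\triangle F$. In round $t$, the graph $G_t$ is smoothed independently of the past, and the walk moves from its vertex $X_t$ to a uniformly random neighbor $X_{t+1}$ in the smoothed graph.

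Let $d_t(x)$ be the degree of $x$ in $G_t$, before smoothing. The \emph{churn} of round $t$ is
\[
\chi_t=\sum_x|d_{t+1}(x)-d_t(x)|.
\]
A dynamic graph has \emph{churn rate at most $r$} if, for every $T$, any $T$ consecutive rounds have total churn at most $rT+4$. The additive term allows for moving a single edge. We measure the walk as follows.
\begin{description}
\item[Hitting time:] $\Hit(n,k)$ is the supremum, over all dynamic graphs, start vertices, and targets $v$, of the expectation of $\min\{t:X_t=v\}$.
\item[Cover time:] $\Cov(n,k)$ is the supremum, over all dynamic graphs and start vertices, of the expected first time by which every vertex has been visited.
\end{description}
The quantities $\Hit_r(n,k)$ and $\Cov_r(n,k)$ are the same suprema over dynamic graphs with churn rate at most $r$. All asymptotics are for $n\to\infty$ and are uniform in $k$ and $r$. We assume throughout that $n$ is large.

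Set $p=k/\binom n2$, so that
\begin{equation}
\label{eq:p}
\frac2n\le np\le\frac17
\qquad\text{and}\qquad
\frac np=(1+o(1))\,\frac{n^3}{2k}.
\end{equation}
Let $P_t$ be the transition matrix of the simple random walk on $G_t$, and let $Q_t$ be the transition matrix of the actual walk, averaged over the smoothing. Then $(X_t)$ is a Markov chain with transition matrices $Q_t$. For a nonnegative function $f$ on the vertices, we write $Q_tf(x)=\sum_yQ_t(x,y)f(y)$, likewise for other matrices, and $\norm f=\sum_xf(x)$.

The next lemma collects what we need about a single step. We prove it in Appendix~\ref{app:step}.

\begin{lemma}
\label{lem:step}
Let $x\ne y$ and $d=d_t(x)$.
\begin{enumerate}
\item[(a)] $Q_t(x,y)\ge(1-O(1/n))\,p/n$.
\item[(b)] If $xy$ is an edge of $G_t$, then $Q_t(x,y)\ge1/(d+5np)$.
\item[(c)] $Q_t(x,y)\le P_t(x,y)+3p/d$.
\item[(d)] If $x$ lies in a clique of $G_t$ with $(1-o(1))\,n$ vertices and $xy$ is not an edge of $G_t$, then $Q_t(x,y)\le(1+o(1))\,p/n$.
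\end{enumerate}
\end{lemma}

\section{Lower Bounds}
\label{sec:lower}

All our lower bounds attach small gadgets to a large static clique. We first handle the noise for all gadgets at once. After that, each construction needs only a calculation for the unsmoothed walk.

\subsection{From Gadgets to Lower Bounds}

A \emph{gadget} consists of a set $U$ of $b$ vertices, a target $v\in U$, two further vertices called \emph{ports}, and one graph on these $b+2$ vertices for each round. In every round, each vertex of $U$ must have a path to a port, the two ports must be nonadjacent, and each port may have at most one neighbor.

A \emph{certificate} with parameters $(s,\delta,M)$ is a sequence of nonnegative functions $\varphi_t,\theta_t$ on the gadget that vanish on the ports and satisfy the following for all $t$.
\begin{enumerate}
\item[(C1)] $\varphi_t(v)\ge1$, $\norm{\varphi_t}\le s$, and $P_t\varphi_{t+1}(x)\le\varphi_t(x)$ for all $x\in U\setminus\{v\}$.
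\item[(C2)] $\theta_t\le M$, and $P_t\theta_{t+1}(x)\le\theta_t(x)-1$ for all $x\in U$.
\item[(C3)] If $y$ is adjacent to a port in round $t$, then $\varphi_{t+1}(y)\le\delta$ and $\theta_{t+1}(y)\le3b$.
\end{enumerate}
Thus $\varphi_t$ bounds the chance of reaching the target before leaving the gadget, and $\theta_t$ bounds the time until the walk leaves.

\begin{lemma}
\label{lem:gadget}
Consider a gadget with a certificate, and an integer $g\ge1$, all depending on $n$. Suppose that
\[
s\le b,\qquad \delta\le nps,\qquad gb=o(n),\qquad pgbM=o(1).
\]
Attach $g$ copies of the gadget to a clique on $n'=n-gb$ vertices by identifying their ports with distinct clique vertices. Let
\[
\Lambda=\Big(\frac{ps}{n}+\frac{3\delta}{n^2}\Big)^{-1}\ \ge\ \frac{n}{4ps}.
\]
From a clique vertex that is not a port, the smoothed walk has hitting time at least $(1-o(1))\,\Lambda$ for each target, and cover time at least $(1-o(1))\,\Lambda\ln g$.
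\end{lemma}

\begin{proof}
Fix a nonempty set $S$ of copies, and let $\tau$ be the first time at which the walk is at the target of a copy in $S$. All estimates below are uniform in $S$ and in the round. Put $\mu=12ps|S|$ and define
\[
\psi_t(x)=
\begin{cases}
\one\{i\in S\}\,\varphi_t(x)+\mu\,\theta_t(x)&\text{if $x$ is a non-port vertex of copy $i$,}\\
(\one\{i\in S\}\,\delta+3b\mu)/(n'-1)&\text{if $x$ is a port of copy $i$,}\\
0&\text{otherwise.}
\end{cases}
\]
Let $\alpha$ be the largest value at a port, and let $A$ be the sum of the values at all ports. Since $gb=o(n)$ and $\delta\le nps$,
\[
\alpha\le(1+o(1))\frac\delta n+o(\mu)\le\Big(\frac1{12}+o(1)\Big)\mu,
\qquad
A\le(2+o(1))\frac{\delta|S|}n+o(\mu)=O(\mu).
\]
Since also $pgbM=o(1)$ and $p=o(1)$, we get
\[
\norm{\psi_t}\le s|S|+\mu gbM+A=(1+o(1))\,s|S|.
\]

We now bound the expected increase of $\psi$ in one step before time $\tau$. If $x$ is outside the clique, then (C1), (C2), and Lemma~\ref{lem:step}(c) give
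\[
Q_t\psi_{t+1}(x)-\psi_t(x)\le-\mu+\alpha+3p\norm{\psi_{t+1}}
\le\Big(-1+\frac1{12}+\frac14+o(1)\Big)\mu<0.
\]

Next, let $x$ be in the clique. If $x$ has a neighbor outside the clique, then $x$ is a port, and by (C3) this neighbor contributes at most $\psi_t(x)$ to $P_t\psi_{t+1}(x)$. By Lemma~\ref{lem:step}(c), all neighbors of $x$ in $G_t$ together therefore contribute at most
\[
(1+3p)\Big(\psi_t(x)+\frac A{n'-1}\Big)
\le\psi_t(x)+\frac{3\delta|S|}{n^2}+o\Big(\frac\mu n\Big)
\]
to $Q_t\psi_{t+1}(x)$. Here we used $3p\,\psi_t(x)\le3\alpha/(7n)$. By Lemma~\ref{lem:step}(d), the non-neighbors contribute at most $(1+o(1))\,ps|S|/n$.

In both cases, the expected increase is at most $(1+o(1))|S|/\Lambda$. At time $\tau$, the value of $\psi$ is at least $1$. By optional stopping, a walk that starts in any round at a vertex where $\psi=o(1)$ needs at least $(1-o(1))\Lambda/|S|$ steps in expectation to reach a target in $S$. Taking $|S|=1$ proves the claim on hitting times.

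For the cover time, apply this bound at time $0$, and again whenever the walk visits a new target, with $S$ the set of copies whose targets are still unvisited. The bound applies because the value of $\psi$ at a target outside $S$ is at most $\mu M\le12pgbM=o(1)$. Summing over $|S|=g,\dots,1$ gives at least $(1-o(1))\Lambda\ln g$.
\end{proof}

We describe each dynamic gadget by a fixed graph on \emph{positions}, together with a rule that permutes the vertices among these positions. The permutation is applied at the end of a round, after the walk has moved, and the walk stays on its vertex when that vertex changes position.

\subsection{Arbitrary Dynamic Graphs}
\label{sec:star}

\begin{theorem}
\label{thm:lowerstar}
$\Hit(n,k)\ge(1-o(1))\,n^3/(2k)$ and $\Cov(n,k)\ge(1-o(1))\,n^3\ln n/(2k)$.
\end{theorem}

\begin{proof}
Let $D=\lceil\ln n\rceil$. The positions form a star with center $c$ and leaves $v,a_1,\dots,a_D$, and $a_1$ is also adjacent to one port. At the end of every round, the vertices rotate according to
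\[
c\to a_1\to a_2\to\dots\to a_D\to c,
\]
while the target stays at $v$. Our certificate depends only on the position:
\[
\begin{array}{c|cccc}
&v&c&a_1&a_2,\dots,a_D\\\hline
\varphi&1&1/D&0&0\\
\theta&3&5&2&3
\end{array}
\]
A walk at $v$ or at one of $a_2,\dots,a_D$ moves to the center and is rotated to $a_1$. A walk at $a_1$ ends the round at $a_1$ or at the port, with equal probability. In these cases (C1) and (C2) hold. A walk at $c$ ends the round at a uniformly random position among $v,a_2,\dots,a_D,c$. The expected value of $\varphi$ is then $(1+1/D)/(D+1)=1/D$, and that of $\theta$ is $(3D+5)/(D+1)\le4$. Finally, a walk that enters from the port ends the round at $a_2$.

This is a certificate with $s=1+1/D$, $\delta=0$, and $M=5$, and we have $b=D+2$. Lemma~\ref{lem:gadget} applies with $g=\lfloor n/\ln^2n\rfloor$. It gives $\Lambda=(1-o(1))\,n/p$, and $\ln g=(1-o(1))\ln n$.
\end{proof}

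\subsection{Static Graphs and Limited Churn}

\begin{theorem}
\label{thm:lowerstatic}
There are static graphs on which the smoothed walk has hitting time $\Omega(n^{5/2}/\sqrt k)$ and cover time $\Omega(n^{5/2}\log n/\sqrt k)$.
\end{theorem}

\begin{proof}
Let $b=\lceil\sqrt{n/k}\rceil$. The gadget is a path $0,1,\dots,b$, where $0$ is a port and $b$ is the target. The functions $\varphi(j)=j/b$ and $\theta(j)=j(2b-j)$ form a certificate with $s=b$, $\delta=1/b$, and $M=b^2$. We have $\delta\le nps$ because $npb^2\ge2$. For $g=\lfloor n^{1/4}\rfloor$, we have $gb=o(n)$ and $pgbM=O(gb/n)=o(1)$. Lemma~\ref{lem:gadget} now gives the claim, since $\Lambda\ge n/(4pb)=\Omega(n^{5/2}/\sqrt k)$.
\end{proof}

\begin{theorem}
\label{thm:lowerbelt}
If $\sqrt{k/n}\le r\le1$, then $\Hit_r(n,k)=\Omega(rn^3/k)$.
\end{theorem}

\begin{proof}
Let $L=\lceil4/r\rceil$ and $\ell=1+\lceil18L\ln n\rceil$. The positions form a comb. Its spine is a path $c_1,\dots,c_\ell$, and each $c_i$ has a leaf $a_i$. The target $v$ is another leaf at $c_\ell$. One port is adjacent to $c_1$, and the other is adjacent to an additional leaf $a_0$. Thus $b=2\ell+2$, and every spine position has degree $3$.

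Call $j(t)=t\bmod L$ the \emph{phase} of round $t$. At the end of each round of phase $L-1$, the vertices \emph{shift} according to
\[
c_\ell\to c_{\ell-1}\to\dots\to c_1\to a_0\to a_1\to\dots\to a_\ell\to c_\ell.
\]
In all other rounds, they keep their positions. A shift changes one degree from $3$ to $1$ and one from $1$ to $3$. With a single copy of the gadget, the churn rate is therefore at most $4/L\le r$.

Give $c_i$ and $a_i$ the \emph{height} $i$, and give $v$ the height $\ell$. From a position of height $i$, the equally likely moves of the unsmoothed walk end the round at heights that are at most the following:
\[
\begin{array}{c|cc}
&\text{no shift}&\text{shift}\\\hline
\text{from the spine}&i-1,\ i,\ i+1&i-2,\ i,\ i+1\\
\text{from a leaf}&i&i-1
\end{array}
\]
In this table, a move to a port counts as ending at height $0$ without a shift and at height $-1$ with a shift. Put $\lambda=1/(6L)$. For a vertex $x$ that has height $i$ in round $t$, define
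\[
\varphi_t(x)=2\exp\big(\lambda(i-\ell)-\lambda^2j(t)\big),
\qquad
\theta_t(x)=6L(i+1)+L-j(t).
\]
Both expressions are increasing in $i$ and positive for $i\ge-1$, while the true values at the ports are $0$. It thus suffices to check (C1) and (C2) for the heights in the table.

In a round without a shift, the phase increases by $1$ and the expected height does not increase. Hence $\theta$ drops by at least $1$ in expectation, and $\varphi$ is multiplied in expectation by at most $e^{-\lambda^2}\cosh\lambda\le1$.

In a round with a shift, the phase falls from $L-1$ to $0$ and the expected height drops by at least $1/3$. Hence $\theta$ changes by at most $-2L+(L-1)\le-1$ in expectation. Since $\lambda\le1/6$,
\[
\frac{e^{-2\lambda}+1+e^{\lambda}}3\le1-\frac\lambda3+\lambda^2\le e^{-\lambda/6},
\]
and the factor $e^{-\lambda}$ for a leaf is smaller still. So $\varphi$ is multiplied in expectation by at most $e^{-\lambda/6}e^{\lambda^2L}=1$.

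Furthermore, $\varphi_t(v)\ge2e^{-1/36}\ge1$ and $\norm{\varphi_t}\le2+4/(1-e^{-\lambda})\le50L$. A walk that enters from a port ends the round at height at most $1$, where $\varphi\le2n^{-3}$ and $\theta\le13L\le3b$. We obtain a certificate with $s=50L$, $\delta=2n^{-3}$, and $M=O(L^2\log n)$.

Because $L\le5\sqrt{n/k}$, we have $b=o(n)$ and $pbM=O(n^{-1/2}\log^2n)$. Also $s\le b$ and $\delta\le nps$. Lemma~\ref{lem:gadget} with $g=1$ gives a hitting time of $\Omega(n/(pL))=\Omega(rn^3/k)$.
\end{proof}

\subsection{Discussion of Lower Bounds}

Without noise, the rotating star never lets a walk from the clique reach the target. Smoothing lets the walk bypass the gadget, but the gadget is so small that random edges rarely interfere with it otherwise.

The comb shows what limits the adversary when churn is scarce. It creates a drift of order $1/L$, which outweighs diffusion only over distances of order $L$. Once $L$ exceeds $\sqrt{n/k}$, the walk typically jumps away before it feels the drift. Section~\ref{sec:main} proves that no other use of churn does better.

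\section{A Simple Upper Bound}
\label{sec:simple}

Counting only direct jumps to the target, as in~\cite{DFGN15}, already matches Theorem~\ref{thm:lowerstar}.

\begin{theorem}
\label{thm:sharp}
For $1\le k\le n/16$,
\[
\Hit(n,k)=(1+o(1))\,\frac{n^3}{2k}
\qquad\text{and}\qquad
\Cov(n,k)=(1+o(1))\,\frac{n^3\ln n}{2k}.
\]
\end{theorem}

\begin{proof}
The lower bounds are Theorem~\ref{thm:lowerstar}. By Lemma~\ref{lem:step}(a), a walk that is not at $v$ moves to $v$ with probability at least $q=(1-O(1/n))\,p/n$, whatever its history. Hence $v$ is unvisited after $t$ steps with probability at most $(1-q)^t$, and its hitting time is at most $1/q$. By a union bound, the cover time is at most
\[
\sum_{t\ge0}\min\{1,\,n(1-q)^t\}=(1+o(1))\,\frac{\ln n}q.
\]
Equation~\eqref{eq:p} completes the proof.
\end{proof}

\section{Faster Hitting under Limited Churn}
\label{sec:main}

\subsection{Strengthening the Simple Bound: Counting Near Misses}

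To give credit for jumps that land near the target, we split each step into a move along $G_t$ and a uniform jump. Let
\[
\eps=6np,\qquad\rho=\frac p{2n},\qquad
K_t(x,y)=\frac{\one\{xy\text{ is an edge of }G_t\}}{d_t(x)+\eps}.
\]
By~\eqref{eq:p}, we have $12/n\le\eps<1$, and $\eps=\Theta(k/n)$. We claim that
\begin{equation}
\label{eq:split}
Q_t(x,y)\ge K_t(x,y)+\rho\qquad\text{for all }x\ne y.
\end{equation}
For non-edges, this is Lemma~\ref{lem:step}(a). For edges, Lemma~\ref{lem:step}(b) gives, with $d=d_t(x)$,
\[
Q_t(x,y)-K_t(x,y)\ge\frac1{d+5np}-\frac1{d+6np}\ge\frac{np}{(d+1)^2}\ge\frac pn.
\]

The matrices $K_t$ describe a walk on the unsmoothed graphs that is killed at $x$ with probability $\eps/(d_t(x)+\eps)$. Fix a target $v$ and a horizon $T$. Let $h_t(x)\in[0,1]$ be the probability that this killed walk, started at $x$ at time $t$, reaches $v$ by time $T$. That is, $h_T$ is the indicator of $v$, and for $t<T$,
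\[
h_t(v)=1,\qquad h_t(x)=K_th_{t+1}(x)\quad\text{for }x\ne v.
\]
The effective number of landing places from Section~\ref{sec:techniques} is now
\[
\bar s=\frac1T\sum_{t=1}^T\norm{h_t}\ \ge\ 1.
\]

\subsection{Main Result}

\begin{theorem}
\label{thm:churn}
For $1\le k\le n/16$ and $r\ge0$,
\[
\Hit_r(n,k)=\Theta\Big(\frac{n^3}{k}\,\min\big\{1,\ r+\sqrt{k/n}\big\}\Big).
\]
Moreover, $\Cov_0(n,k)=\Theta(n^{5/2}\log n/\sqrt k)$. For $r=0$, both lower bounds hold on static graphs.
\end{theorem}

The upper bound rests on two lemmas. Lemma~\ref{lem:hit} shows that the walk finds the target quickly if $\bar s$ is large, and Lemma~\ref{lem:mass} shows that $\bar s$ is large if churn is low.

\begin{lemma}
\label{lem:hit}
If $\rho T\bar s\ge2$, then from any start vertex, the smoothed walk reaches $v$ by time $T$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
For $x\ne v$, we have $h_{t+1}(x)\le h_{t+1}(v)$, and hence $\sum_{y\ne x}h_{t+1}(y)\ge\norm{h_{t+1}}/2$. By~\eqref{eq:split},
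\[
Q_th_{t+1}(x)\ge h_t(x)+\frac\rho2\norm{h_{t+1}}.
\]
Let $\tau$ be the first time at which the walk is at $v$, and stop the process $h_t(X_t)$ at $\tau$. Its initial value is nonnegative, and its value at time $T$ is $\one\{\tau\le T\}$. Summing its expected increments yields
\[
\Pr[\tau\le T]\ge\sum_{t=0}^{T-1}\Pr[\tau>t]\,\frac\rho2\norm{h_{t+1}}
\ge\frac{\rho T\bar s}2\,\Pr[\tau>T]\ge\Pr[\tau>T].\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:mass}
If the churn rate is at most $r$ and $T\ge(n^2+4)/\sqrt\eps$, then $\bar s\ge1/\big(72(r+\sqrt\eps)\big)$.
\end{lemma}

\begin{proof}
For a function $f$ with values in $[0,1]$, define
\[
\Phi_t(f)=\sum_x\big(d_t(x)+\eps\big)\big(2f(x)-f(x)^2\big).
\]
The map $z\mapsto2z-z^2$ is increasing on $[0,1]$ and takes values in $[0,1]$. Hence $\Phi_t$ is monotone in $f$, we have $0\le\Phi_t(f)\le n^2$, and
\begin{equation}
\label{eq:reweight}
\Phi_t(f)\ge\Phi_{t+1}(f)-\chi_t.
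\end{equation}

\emph{One backward step.} Fix $t<T$. Write $f=h_{t+1}$, $m=K_tf$, and $w(x)=d_t(x)+\eps$, and let $\sim$ denote adjacency in $G_t$. From $w(x)m(x)=\sum_{y\sim x}f(y)$, we obtain
\[
\sum_xw(x)m(x)=\sum_xw(x)f(x)-\eps\norm f
\]
and, for each $x$,
\[
\sum_{y\sim x}f(y)^2-w(x)m(x)^2=\sum_{y\sim x}\big(f(y)-m(x)\big)^2+\eps\,m(x)^2.
\]
Sum the second identity over $x$ and combine it with the first. This gives $\Phi_t(m)=\Phi_t(f)+\mathcal E_t-2\eps\norm f$, where
\[
\mathcal E_t=\sum_x\sum_{y\sim x}\big(f(y)-m(x)\big)^2+\eps\sum_x\big(f(x)^2+m(x)^2\big).
\]
Since $h_t\ge m$ pointwise, monotonicity and~\eqref{eq:reweight} imply
\[
\Phi_t(h_t)\ge\Phi_{t+1}(h_{t+1})+\mathcal E_t-2\eps\norm{h_{t+1}}-\chi_t.
\]
Summing over $t$, we conclude that
\begin{equation}
\label{eq:budget}
\sum_{t=0}^{T-1}\mathcal E_t\le n^2+4+rT+2\eps T\bar s.
\end{equation}

\emph{Few landing places force high energy.} We next show that
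\begin{equation}
\label{eq:energy}
\mathcal E_t\ge\frac1{8\,(\norm{h_t}+\norm{h_{t+1}})}.
\end{equation}
Root a spanning tree of $G_t$ at $v$. Let $z(x)=f(x)$ at vertices of even depth, and $z(x)=m(x)$ at vertices of odd depth. Then $z(v)=1$ and $\norm z\le\norm{h_t}+\norm{h_{t+1}}$. Every tree edge joins an even vertex to an odd one, so
\[
\mathcal E_t\ge\sum_{\text{tree edges }xy}\big(z(x)-z(y)\big)^2+\eps\sum_xz(x)^2.
\]
If $z\ge1/2$ everywhere, then $\mathcal E_t\ge\eps n/4\ge3$, which implies~\eqref{eq:energy}. Otherwise, take a vertex with $z<1/2$ whose depth $j$ is minimal. Its $j$ proper ancestors all have $z\ge1/2$, so $j\le2\norm z$. Along the $j$ tree edges from $v$ to this vertex, $z$ falls by more than $1/2$. The Cauchy--Schwarz inequality gives $\mathcal E_t\ge1/(4j)$, which again implies~\eqref{eq:energy}.

\emph{Combining the bounds.} Since $T\ge n$ and $\bar s\ge1$,
\[
\sum_{t=0}^{T-1}\big(\norm{h_t}+\norm{h_{t+1}}\big)\le2T\bar s+n\le3T\bar s.
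\]
By~\eqref{eq:energy} and the convexity of $1/x$, it follows that $\sum_t\mathcal E_t\ge T/(24\bar s)$. Inserting this into~\eqref{eq:budget} and using the assumption on $T$, we get
\[
\frac1{24\bar s}\le\sqrt\eps+r+2\eps\bar s.
\]
If $\bar s\ge1/\sqrt\eps$, the lemma holds. Otherwise, the right-hand side is at most $3(r+\sqrt\eps)$, and the lemma follows as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:churn}]
The lower bounds come from Theorem~\ref{thm:lowerstatic} if $r\le\sqrt{k/n}$, and otherwise from Theorem~\ref{thm:lowerbelt}, applied with $\min\{r,1\}$.

For the upper bounds, let
\[
T=\Big\lceil\max\Big\{\frac{n^2+4}{\sqrt\eps},\ \frac{144\,(r+\sqrt\eps)}\rho\Big\}\Big\rceil
=O\Big(\frac{n^3}k\big(r+\sqrt{k/n}\big)\Big).
\]
By Lemmas~\ref{lem:hit} and~\ref{lem:mass}, the walk reaches any given target within $T$ steps with probability at least $1/2$, wherever it starts. Every suffix of the dynamic graph also has churn rate at most $r$. Hence the target is unvisited after $jT$ steps with probability at most $2^{-j}$. The hitting time is thus at most $2T$, and a union bound shows that the cover time is $O(T\log n)$. Finally, Theorem~\ref{thm:sharp} bounds the hitting time by $O(n^3/k)$ for every $r$.
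\end{proof}

\section{Alternative Modeling Assumptions}
\label{sec:alt}

The analysis of the rotating star uses that the walk must move in every round. One may ask whether the lower bound survives for the \emph{lazy} walk, which stays where it is with probability $1/2$. It does, and the constant simply doubles.

\begin{proposition}
For the lazy walk, the worst-case hitting and cover times under $k$-smoothing are $(1+o(1))\,n^3/k$ and $(1+o(1))\,n^3\ln n/k$.
\end{proposition}

\begin{proof}
The transition matrices are now $(I+Q_t)/2$. The upper bounds follow as in Theorem~\ref{thm:sharp}, with $q/2$ in place of $q$. In the proof of Lemma~\ref{lem:gadget}, laziness halves the error terms outside the clique and halves the whole expected increase inside it. The lemma therefore holds with $2\Lambda$ in place of $\Lambda$, provided that the certificate is taken with respect to $(I+P_t)/2$.

Use the star from Section~\ref{sec:star} with $D=\lceil3\log_2n\rceil$, and write $a_{D+1}=c$. Let $\gamma=2^{2-D}/D$ and set
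\[
\varphi(v)=1,\qquad\varphi(a_1)=\gamma,\qquad\varphi(a_j)=\gamma\,(1+2^{j-3})\quad\text{for }2\le j\le D+1.
\]
From $a_1$, the expected next value is $\varphi(a_2)/2+\varphi(a_1)/4=\varphi(a_1)$. From $a_j$ with $2\le j\le D$, it is $(\varphi(a_{j+1})+\varphi(a_1))/2=\varphi(a_j)$. From $c$, it is $\gamma/2+(1+O(1/D))/(2D+2)\le1/D\le\varphi(c)$.

Let $\theta=8$ at $a_1$ and $\theta=10$ at all other positions. From $a_1$, the expected next value is $7$. From any other position, the walk ends the round at $a_1$ with probability $1/2$, so the expected next value is $9$. This is a certificate with $s=1+O(1/D)$, $\delta=3\gamma/2=O(n^{-3})$, and $M=10$. We conclude as in Theorem~\ref{thm:lowerstar}.
\end{proof}

Another natural variant lets an \emph{adaptive} adversary choose $G_t$ after seeing $X_0,\dots,X_t$, but before $G_t$ is smoothed. The upper bound in Theorem~\ref{thm:sharp} holds round by round, so that theorem is unchanged. In the unrestricted model, adaptivity thus gains only a factor of $1+o(1)$.

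Theorem~\ref{thm:churn}, in contrast, needs the sequence to be fixed in advance. Take a clique on $n-1$ vertices and subdivide one of its edges by the target. The degrees do not depend on which edge is subdivided, and an adaptive adversary can always choose an edge that avoids $X_t$. By Lemma~\ref{lem:step}(c), the walk then reaches the target with probability at most $3p/(n-2)$ per round. The hitting time is $\Omega(n^3/k)$, although the churn is zero.

\section{Discussion}
\label{sec:discussion}

We determined the worst-case hitting and cover times of random walks in smoothed dynamic networks. Both of the previously known bounds turn out to describe real behavior: $n^3/k$ is the right order when degrees may change freely, and $n^{5/2}/\sqrt k$ is the right order when they may not. An adversary who wants to slow the walk by more than a constant factor, compared with the worst static graph, needs a churn rate of larger order than $\sqrt{k/n}$.

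Some questions remain. We have not determined the leading constant for static graphs, or the cover time at intermediate churn rates, where the adversary must divide its churn among several targets. Our comb changes few degrees but many edges in each shift, so the trade-off could be different if edge changes are counted instead. Finally, for $k$ much larger than $n$, conditioning on connectivity can distort the noise substantially, and the one-step estimates would have to be replaced.

\appendix

\section{Proof of Lemma~\ref{lem:step}}
\label{app:step}

Fix a connected graph $G$, let $F$ be the random set of pairs used to $k$-smooth it, and let $N=\binom n2$. We first estimate how likely a pair is to lie in $F$.

\begin{lemma}
\label{lem:toggle}
For distinct pairs $e$ and $e'$,
\[
\Pr[e\in F]\le\tfrac87\,p
\qquad\text{and}\qquad
\Pr[e,e'\in F]\le\tfrac87\,p^2.
\]
If $G$ has a clique with $(1-o(1))\,n$ vertices, then $\frac87$ can be replaced by $1+o(1)$. If $e$ is not an edge of $G$, then $\Pr[e\in F]\ge(1-O(1/n))\,p$.
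\end{lemma}

\begin{proof}
Let $F_0$ be uniform among all sets of at most $k$ pairs. Then $F$ is distributed as $F_0$ conditioned on $G\triangle F_0$ being connected. By symmetry, $\Pr[e\in F_0]\le p$ and $\Pr[e,e'\in F_0]\le p^2$.

Fix a spanning tree $\mathcal T$ of $G$. The set $F_0$ avoids $\mathcal T$ with probability at least $1-(n-1)p=1-2k/n\ge7/8$, and in this case $G\triangle F_0$ is connected. This proves the first two bounds. If $G$ has a clique with $(1-o(1))\,n$ vertices, then deleting $k$ edges cannot disconnect the clique. It is then enough that $F_0$ avoids a fixed set of $o(n)$ edges connecting the other vertices to the clique, which has probability $1-o(np)=1-o(1)$.

For the lower bound, let $\mathcal F_j$ be the family of sets $B$ with $|B|\le j$ for which $G\triangle B$ is connected. Call an element of $B\in\mathcal F_k$ \emph{removable} if deleting it from $B$ gives a set in $\mathcal F_{k-1}$. The forest $\mathcal T\setminus B$ extends to a spanning tree of $G\triangle B$ by adding $|B\cap\mathcal T|$ edges, and every element of $B$ other than these edges is removable. So at least $|B|-|B\cap\mathcal T|$ elements of $B$ are removable.

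Comparing consecutive binomial coefficients gives $\Pr[|F_0|<k]\le k/(N-k+1)=O(1/n)$. Hence $\E|F|\ge(1-O(1/n))\,k$. Also $\E|F\cap\mathcal T|\le\frac87(n-1)p=O(k/n)$. Each set in $\mathcal F_{k-1}$ arises from at most $N$ removals, so double counting yields
\[
|\mathcal F_{k-1}|\ge(1-O(1/n))\,\frac kN\,|\mathcal F_k|.
\]
By the first bound of the lemma, applied with $k-1$ in place of $k$ (it is trivial for $k-1=0$), all but an $O(1/n)$ fraction of the sets in $\mathcal F_{k-1}$ avoid $e$. Since $e$ is not an edge of $G$, adding $e$ maps these sets injectively to sets in $\mathcal F_k$ that contain $e$. The claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $G=G_t$ and $e=xy$, and let $d'$ be the degree of $x$ in $G\triangle F$. Then
\[
Q_t(x,y)=\E\big[\one\{e\in G\triangle F\}/d'\big].
\]
Let $Z$ be the number of edges of $G$ at $x$, other than $e$, that lie in $F$.

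\emph{Part (b).} By the Cauchy--Schwarz inequality and Lemma~\ref{lem:toggle},
\[
Q_t(x,y)\ge\frac{\Pr[e\notin F]^2}{\E d'}
\ge\frac{(1-\frac87p)^2}{d+\frac87np}
\ge\frac1{(1+3p)(d+\frac87np)}
\ge\frac1{d+5np}.
\]

\emph{Part (a).} For an edge, part (b) gives $Q_t(x,y)\ge1/n$. For a non-edge, $Q_t(x,y)\ge\Pr[e\in F]/n$, and we apply Lemma~\ref{lem:toggle}.

\emph{Part (c).} We use that $1/(a-z)\le(1+z)/a$ for $0\le z\le a-1$. If $e$ is a non-edge and $e\in F$, then $d'\ge d+1-Z$. Therefore
\[
Q_t(x,y)\le\frac{\E[\one\{e\in F\}(1+Z)]}{d+1}\le\frac87\cdot\frac{p+dp^2}{d}\le\frac{3p}d.
\]
If $e$ is an edge and $e\notin F$, then $d'\ge d-Z$ with $Z\le d-1$. Moreover,
\[
\frac1{d-Z}=\frac1d+\frac Z{d\,(d-Z)}\le\frac1d+\frac{Z(1+Z)}{d^2}.
\]
Since $\E[Z(1+Z)]=2\,\E Z+\E[Z(Z-1)]\le\frac87(2dp+d^2p^2)\le3dp$, we get $Q_t(x,y)\le1/d+3p/d$.

\emph{Part (d).} Here $d=(1-o(1))\,n$, so $Z\le k\le d/2$ and $1/d'\le1/(d-Z)\le1/d+2Z/d^2$. The clique case of Lemma~\ref{lem:toggle} gives
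\[
Q_t(x,y)\le(1+o(1))\Big(\frac pd+\frac{2p^2}d\Big)=(1+o(1))\,\frac pn.\qedhere
\]
\end{proof}

\end{document}
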